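# Ground State Energy of the Nearly Isotropic Kagome Antiferromagnet Beyond Spin-Wave Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-$S$ XXZ antiferromagnet on the kagome lattice with anisotropy $1-\delta$, in the thermodynamic limit. Its $1/S$ expansion breaks down as $\delta\to0$, and self-consistent theories predict a new energy scale $S^{2/3}$. We prove that for $\delta\sim\lambda S^{-2/3}$ the ground state energy per site equals $-S(S+1)+\gamma S+b(\lambda)S^{2/3}+o(S^{2/3})$, where $b(\lambda)$ is the ground state energy density of an explicit quartic Hamiltonian. A positive term of exact order $S^{2/3}$ persists for $S^{-1}\ll\delta\ll S^{-2/3}$, where spin-wave theory gives none. At $\delta=0$ we obtain only the upper bound.

## 1. Introduction

The theory of quantum antiferromagnets of large spin $S$ rests on the spin-wave approximation introduced by Anderson in 1952 [A]. One expands around a classical ground state, keeps the quadratic terms, and expects the rest to produce a series in $1/S$. Consider the nearest-neighbour Hamiltonian on the kagome lattice

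$$H=\sum_{\langle x,x'\rangle}\big(S^1_xS^1_{x'}+S^2_xS^2_{x'}+(1-\delta)S^3_xS^3_{x'}\big),\qquad 0\le\delta\le\tfrac12 .$$

Its spin-wave energy per site is [HKB, CZ2]

$$-S(S+1)+\gamma S+S\sqrt{\delta/6}+O(S\delta),\tag{1.1}$$

where

$$\gamma:=\frac13\int_{[0,2\pi]^2}\frac{\mathrm dk}{(2\pi)^2}\,\omega(k),\qquad \omega(k):=\sqrt{3-\cos k_1-\cos k_2-\cos(k_1+k_2)}.$$

The term $\gamma S$ comes from two dispersive bands, the *stiff modes*. The next term comes from a *flat band* of energy $S\sqrt{6\delta}$.

As $\delta\to0$, one third of all oscillators lose their restoring force. Chernyshev and Zhitomirsky [CZ1, CZ2] computed the first correction to (1.1). Its cubic and quartic parts both diverge in this limit, and the divergences do not cancel. Chubukov [C] argued in 1992 that at the isotropic point the anharmonic terms raise the flat band to energies of order $S^{2/3}$. Henley and Chan [HC] reached the same scale from a quartic effective Hamiltonian. Both arguments use a self-consistent Gaussian approximation, which has no small parameter.

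In this paper we derive the term of order $S^{2/3}$ from $H$. There are two obstacles.

1. There is no single classical state to expand around. The number of planar classical ground states grows exponentially with the volume.
2. The volume goes to infinity first, the stiff modes are gapless, and their zero-point energy is much larger than the term we want. Cutting $H$ into boxes of fixed size would destroy this term.

We proceed as follows.

1. We remove the stiff modes by completing a square in the whole volume. This produces $\gamma S$ and a sum of positive terms.
2. For the lower bound, we restrict these positive terms to large triangular cells. Coherent states turn each cell into a magnetic Schrödinger operator with a quartic potential.
3. For the upper bound, we glue the cells by reflections. The trial state lives in an extended space where $S^3_x$ is unbounded, and we estimate its unphysical tail.

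Let $e(S,\delta)$ be the ground state energy per site in the thermodynamic limit, and set

$$\mathcal E(S,\delta):=S^{-2/3}\big(e(S,\delta)+S(S+1)-\gamma S\big).$$

Below, $\delta$ depends on $S$, and $S\to\infty$ through $\frac12\mathbb N$. The nondecreasing function $b:[0,\infty[\,\to\mathbb R$ is defined in (2.7). Our first result describes the window in which the $1/S$ expansion fails.

**Theorem 1.1.** *If $S^{2/3}\delta\to\lambda\in\,]0,\infty[$, then*

$$e(S,\delta)=-S(S+1)+\gamma S+b(\lambda)S^{2/3}+o(S^{2/3}).$$

*The function $b$ is concave on $]0,\infty[$ and satisfies $\sqrt{\lambda/6}\le b(\lambda)\le\sqrt{\lambda/6}+C/\lambda$.*

Thus (1.1) is recovered for large $\lambda$. Our second result shows that the term $S^{2/3}$ survives when the harmonic energy of the flat band is negligible.

**Theorem 1.2.** *We have $0<b(0)\le b(0+)<\infty$. Suppose that $S^{2/3}\delta\to0$, with $\delta=0$ allowed. Then*

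$$\limsup_{S\to\infty}\mathcal E(S,\delta)\le b(0+).$$

*If in addition $S\delta\to\infty$, then*

$$\liminf_{S\to\infty}\mathcal E(S,\delta)\ge b(0).$$

Theorem 1.1 also implies that the spins leave the plane by a root mean square angle of order $S^{-1/3}$. The usual spin-wave value is $S^{-1/2}$.

**Corollary 1.3.** *Let $S^{2/3}\delta\to\lambda\in\,]0,\infty[$. Let $\mu(S)$ be any infinite-volume limit point of the site average of $\langle (S^3_x)^2\rangle$ in ground states. Then every limit point of $S^{-4/3}\mu(S)$ lies in $[b'(\lambda+),b'(\lambda-)]\subset\,]0,\infty[$.*

We do not prove the lower bound for $\delta=O(1/S)$, and in particular not at the Heisenberg point. We use the anisotropy to exclude large departures from a common plane. Without it, one must compare the zero-point energies of all classical ground states, a question raised in [D2]. We also do not prove that $b(0)=b(0+)$, and we make no claim about long-range order.

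Let us comment on earlier rigorous work. Lieb's classical limit [L] determines $e(S,\delta)$ up to $O(S)$. Spin-wave asymptotics in the thermodynamic limit are known for the ferromagnet, see e.g. [CGS]. The closest results are those of Deleporte [D1, D2], which concern a fixed number of spins. He proved that zero-point energy selects among classical minima. He also found a shift of relative order $S^{-4/3}$, the same as ours, at points where two smooth manifolds of minima cross.

Several of our tools are standard. Coherent states are used as in Berezin–Toeplitz quantization, and the representation of spins in Section 3 is Villain's [V]. For the Bose gas, adding unphysical occupation numbers goes back to Girardeau and Arnowitt [GA], and the weight of a Gaussian state on them is estimated in [DP]. The positivity of $b(0)$ is an instance of the mechanism described by Simon [S].

Section 2 introduces the stiff modes and the effective Hamiltonian. Sections 3 and 4 contain the upper and the lower bound. They are combined in Section 5.

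## 2. Stiff modes and the effective Hamiltonian

### 2.1. The Hamiltonian in finite volume

Tile the plane by unit equilateral triangles. We identify the kagome sites with the edges of this tiling. Two sites are neighbours if they belong to the same triangle. Each site $x$ belongs to one upward and one downward triangle. If $\alpha$ is one of them, the other is denoted $\alpha_x$.

We work on the $L\times L$ torus. Its set of sites $\Lambda$ has $N=3L^2$ elements, and there are $2L^2$ triangles. The limit $e(S,\delta)=\lim_{L\to\infty}N^{-1}\inf\operatorname{sp}H$ exists because the interaction has finite range.

Scalar products are antilinear in the first argument. Constants do not depend on $S$ or $L$. The symbols $O$ and $o$ refer to $S\to\infty$ and are uniform in $L\ge L_0(S)$.

Write $\mathbf u^h$ for the projection of $\mathbf u\in\mathbb R^3$ onto the plane $\mathbb R^2=\mathbf e_3^\perp$. Set $\mathbf M_\alpha:=\sum_{x\in\alpha}\mathbf S_x$ and $Z_\alpha:=M^3_\alpha$. Then

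$$K:=H+NS(S+1)=\frac12\sum_\alpha\big(|\mathbf M^h_\alpha|^2+(1-\delta)Z_\alpha^2\big)+\delta\sum_x(S_x^3)^2.\tag{2.1}$$

A *colouring* is a family of unit vectors $\mathbf c_x\in\mathbb R^2$ with $\sum_{x\in\alpha}\mathbf c_x=0$ for each triangle. One example assigns equal vectors to parallel edges. The corresponding product of coherent states gives

$$\inf\operatorname{sp}K\le SN.\tag{2.2}$$

Given a colouring, put $\mathbf t_x:=\mathbf e_3\times\mathbf c_x$. For functions $p,q$ on sites define

$$(Dq)_\alpha:=\sum_{x\in\alpha}q_x,\qquad (Tp)_\alpha:=\sum_{x\in\alpha}\mathbf t_xp_x,\qquad w(q)_\alpha:=-\frac12\sum_{x\in\alpha}\mathbf c_xq_x^2 .$$

Thus $(D^*f)_x=f_\alpha+f_{\alpha_x}$. For $x\in\alpha$ we have

$$\mathbf t_x\cdot(Tp)_\alpha=\tfrac32p_x-\tfrac12(Dp)_\alpha.\tag{2.3}$$

### 2.2. Stiff modes

For a function $f$ on triangles and $x\in\alpha$, set

$$(\mathrm df)_{\alpha x}:=f_{\alpha_x}-\frac13\sum_{x'\in\alpha}f_{\alpha_{x'}}.$$

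For every colouring,

$$\sum_{x\in\alpha}\mathbf t_x(\mathrm df)_{\alpha x}=(TD^*f)_\alpha,\qquad |TD^*f|^2=\frac32\sum_\alpha\sum_{x\in\alpha}|(\mathrm df)_{\alpha x}|^2=(f|\omega^2f).\tag{2.4}$$

Here $\omega^2$ acts separately on the upward and the downward triangles. Each family forms a triangular lattice, on which $\omega^2$ is half the graph Laplacian. Its symbol is $\omega(k)^2$.

Let $G$ be $\omega^{-1}$ on $(\ker\omega)^\perp$ and the identity on the two-dimensional space $\ker\omega$. Then $G\ge\frac13$. Its diagonal entry $G_0$ is bounded uniformly in $L$, since $1/|k|$ is integrable in two dimensions. Define

$$y_{\alpha x}:=(\mathrm dGZ)_{\alpha x},\qquad \gamma_L:=\frac1{3L^2}\sum_{k}\omega(k),$$

where the sum runs over the momenta of the torus. Note that $\gamma_L\le1$ and $\gamma_L\to\gamma$.

**Lemma 2.1.** *For $x\in\alpha$ and $\mathbf u\in\mathbb R^3$,*

$$[\mathbf u\cdot\mathbf M_\alpha,y_{\alpha x}]=\mathrm i\gamma_L(\mathbf u\times\mathbf e_3)\cdot\big(\mathbf S_x-\tfrac13\mathbf M_\alpha\big).$$

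*Proof.* By symmetry, $G$ takes a single value $G_1$ on nearest pairs of equally oriented triangles. The diagonal of $\omega^2G=\omega$ gives $G_0-G_1=\gamma_L$. Since $G$ does not couple the two orientations, the coefficient of $S^3_{x'}$ in $y_{\alpha x}$, for $x'\in\alpha$, is $\gamma_L(\delta_{xx'}-\frac13)$. Now use $[\mathbf u\cdot\mathbf S,S^3]=\mathrm i(\mathbf u\times\mathbf e_3)\cdot\mathbf S$. ∎

### 2.3. Effective Hamiltonian

A *cell* $B$ is an equilateral triangle of side $\ell$, made of $\ell^2$ triangles of the tiling. Its set of sites $\Lambda_B$ contains $3\ell$ *boundary sites*. Put

$$\mathcal F_B:=\{q\in\mathbb R^{\Lambda_B}: (Dq)_\alpha=0\text{ for all }\alpha\in B\},\qquad |q|_B^2:=\frac12\sum_{\alpha\in B}\sum_{x\in\alpha}q_x^2.$$

Let $\mathcal C_B\subset\mathcal F_B$ consist of the vectors vanishing on boundary sites, and let $\Pi$ be the orthogonal projection onto it. This is the flat band of the cell. It is the cycle space of the bipartite adjacency graph of the triangles, so its dimension is $(\ell-1)(\ell-2)/2$.

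Fix a colouring of $B$ and view $T$ as a map $\mathbb R^{\Lambda_B}\to(\mathbb R^2)^B$. Let $P$ be the orthogonal projection onto

$$(T\mathcal C_B^\perp)^\perp=\{a:T^*a\in\mathcal C_B\}.$$

By (2.3),

$$T^*Tv=3v\quad\text{for }v\in\mathcal C_B,\qquad\text{and hence}\qquad PT=T\Pi.\tag{2.5}$$

For $\bar q\in\mathcal F_B$ and $\phi\in C_c^\infty(\bar q+\mathcal C_B)$, define

$$h_B[\phi]:=\int_{\bar q+\mathcal C_B}\Big(\frac12\big|\mathrm iT\nabla\phi+Pw(q)\phi\big|^2+\lambda|q|_B^2|\phi|^2\Big)\mathrm dq,\tag{2.6}$$

where the gradient is taken along $\mathcal C_B$. The variable $q_x$ stands for $S^{-2/3}S^3_x$. Finally, set

$$b_\ell(\lambda):=\frac2{3\ell^2}\inf h_B[\phi],\qquad b(\lambda):=\sup_\ell b_\ell(\lambda).\tag{2.7}$$

The infimum runs over all colourings, all $\bar q$ and all normalized $\phi$. We will see that $b_\ell(\lambda)\to b(\lambda)$ for $\lambda>0$.

### 2.4. Positivity of the anharmonic energy

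**Lemma 2.2.** *We have $b_4(0)>0$. For $\lambda>0$, with an absolute constant $C$,*

$$\frac{(\ell-1)(\ell-2)}{\ell^2}\sqrt{\lambda/6}\le b_\ell(\lambda)\le\sqrt{\lambda/6}+\frac C\lambda.$$

*Proof.* Where $\phi\neq0$, write locally $\phi=|\phi|e^{\mathrm i\beta}$. By (2.5),

$$|\mathrm iT\nabla\phi+Pw\phi|^2=3\big|\nabla|\phi|\big|^2+|Pw-T\nabla\beta|^2|\phi|^2.\tag{2.8}$$

The oscillator $-\frac32\partial_s^2+\lambda s^2$ has lowest eigenvalue $\sqrt{3\lambda/2}$, and $|q|_B\ge|\Pi q|$. This gives the lower bound. For the upper bound, take $\bar q=0$ and approximate the real Gaussian ground state of these oscillators. In that state $\langle q_x^4\rangle\le C/\lambda$.

Now let $\ell=4$ and $\lambda=0$. The cell has three interior vertices, which are the corners of one triangle $\alpha_0$. For $j=1,2,3$, let $v_j\in\mathcal C_B$ equal $\pm1$ alternately on the six edges meeting at the $j$-th vertex, and zero elsewhere.

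Let $a$ be $Tv_1$ on upward triangles and $-Tv_1$ on downward ones. By (2.3), $T^*a=0$. Hence $Pa=a$, and $|a|^2=18$. With the quadratic form $Q(q):=(a|w(q))$, identity (2.8) gives

$$h_B[\phi]\ge\int\Big(\frac32\big|\nabla|\phi|\big|^2+\frac1{36}Q^2|\phi|^2\Big).$$

The supports of $v_2$ and $v_3$ meet in a single site $x_1\in\alpha_0$. The other triangle containing $x_1$ does not meet the support of $v_1$. If $x_2,x_3$ are the remaining sites of $\alpha_0$, then

$$\partial_{v_2}\partial_{v_3}Q=\pm(\mathbf t_{x_2}-\mathbf t_{x_3})\cdot\mathbf c_{x_1}=\pm\sqrt3.$$

Therefore $|Q(v)|\ge\sqrt3$ for one of the vectors $v=v_2\pm v_3$.

On any line parallel to $v$, the function $Q$ is a quadratic polynomial with leading coefficient $Q(v)$. So the set $\{|Q|\le1\}$ on that line has length at most an absolute constant. A normalized function $u$ on the line satisfies $\|u\|_\infty^2\le\|u'\|$, and hence $1\le C\|u'\|+\|Qu\|^2$. Integration over these lines gives $h_B[\phi]\ge c\|\phi\|^2$, with $c>0$ independent of the colouring and of $\bar q$. ∎

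## 3. Upper bound in the extended space

In this section we prove the following estimate.

**Proposition 3.1.** *Let $\lambda>0$ and $\limsup S^{2/3}\delta\le\lambda$. Then, for every $\ell$,*

$$\limsup_{S\to\infty}\mathcal E(S,\delta)\le b_\ell(\lambda)+C_\lambda\ell^{-1/4}.$$

Constants written $C_\lambda$ depend only on $\lambda$. Other constants may depend on $\ell$ and on the function chosen in Lemma 3.3.

### 3.1. Extended space

Embed $\mathbb C^{2S+1}$ into $l^2(\mathbb Z+S)$ and extend the spin operators by

$$(S^3\Psi)(m)=m\Psi(m),\qquad (S^\pm\Psi)(m)=\Big(\big(S+\tfrac12\big)^2-\big(m\mp\tfrac12\big)^2\Big)_+^{1/2}\Psi(m\mp1).\tag{3.1}$$

The operators $S^\pm$ vanish on the unphysical states $|m|>S$. The relations $[S^3,S^\pm]=\pm S^\pm$ remain valid, and so does Lemma 2.1.

Let $\Psi$ be a normalized, rapidly decaying function on $(\mathbb Z+S)^\Lambda$. We write $\mathbb P$ and $\mathbb E$ for the law $|\Psi|^2$. Fix a colouring and a point $\bar m\in(\mathbb Z+S)^\Lambda$. Put

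$$Z':=D(m-\bar m),\qquad Y:=GZ',\qquad \mathbf r:=\mathbf M^h\Psi+\mathrm i\,TD^*Y\,\Psi.$$

Let $Z'_0$ be the projection of $Z'$ onto $\ker\omega$.

**Lemma 3.2.** *We have*

$$\inf\operatorname{sp}K\le\gamma_LSN+\frac12\|\mathbf r\|^2+\delta\,\mathbb E|m|^2+\frac12\mathbb E\big(|Z|^2-|Z'|^2+|Z_0'|^2\big)+CS^2\sum_x\mathbb P(|m_x|>S).$$

*Proof.* Extend $K$ by the right-hand side of (2.1). It conserves the set $U$ of sites with $|m_x|>S$. In the sector of a given $U$, drop the nonnegative terms involving $U$. On the physical space these terms have total norm at most $CS^2|U|$. So the extended operator is at least $\inf\operatorname{sp}K-CS^2|U|$ in this sector.

By Lemma 2.1,

$$\|\mathbf M_\alpha^h\Psi\|^2+\|(TD^*Y)_\alpha\Psi\|^2=\|\mathbf r_\alpha\|^2+\gamma_L\sum_{x\in\alpha}(\Psi|\mathbf c_x\cdot\mathbf S_x\Psi)\le\|\mathbf r_\alpha\|^2+3\gamma_LS.$$

Sum over $\alpha$ and use $|TD^*Y|^2=|Z'|^2-|Z'_0|^2$, which follows from (2.4). ∎

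### 3.2. Preparing a cell

The form (2.6) does not see $(1-P)w$. In the trial state this component has to be cancelled by a phase.

Call a triangle of $B$ *inner* if it has no boundary site. Let $\mathcal X_B$ be the space of vectors $D^*f$ with $f$ supported on inner triangles. The space $\mathcal C_B^\perp$ is spanned by the range of $D^*$ and the vectors supported on boundary sites. Hence $\mathcal X_B$ has codimension at most $6\ell$ in $\mathcal C_B^\perp$.

Let $R$ be the orthogonal projection onto $T\mathcal C_B^\perp\ominus T\mathcal X_B$. Its rank is at most $6\ell$. We can choose $f(q)$, supported on inner triangles and quadratic in $q$, so that

$$TD^*f(q)=-(1-P-R)w(q).\tag{3.2}$$

The remaining component $Rw$ can be made almost constant at little cost.

**Lemma 3.3.** *There exist a colouring, $\bar q\in\mathcal F_B$, $\bar p\in\mathbb R^{\Lambda_B}$ and a normalized $\phi\in C_c^\infty(\bar q+\mathcal C_B)$ such that*

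$$h_B[\phi]+\ell^{1/4}\|(Rw+T\bar p)\phi\|^2\le\tfrac32\ell^2b_\ell(\lambda)+C_\lambda\ell^{7/4}.$$

*In particular, $\int|q|^2|\phi|^2\le C_\lambda\ell^2$.*

*Proof.* Choose a normalized $\phi_0$ with $h_B[\phi_0]\le\frac32\ell^2b_\ell(\lambda)+1$. By Lemma 2.2, $\int|q|^2|\phi_0|^2\le C_\lambda\ell^2$.

Let $g(s)$ be the $L^2$-normalized multiple of $\exp(-|s|^2/(2\sqrt\ell))$ on $\operatorname{Ran}R$. Set $\phi_s:=g(Rw-s)\phi_0$. Then

$$\int\|\phi_s\|^2\mathrm ds=1,\qquad\int\|(Rw-s)\phi_s\|^2\mathrm ds\le3\ell^{3/2}.$$

We have $\int g\,\partial_ig=0$ and $\int\partial_ig\,\partial_jg=\delta_{ij}/(2\sqrt\ell)$. The squared Hilbert–Schmidt norm of the Jacobian of $w$ is at most $2|q|^2$. Therefore

$$\int h_B[\phi_s]\,\mathrm ds\le h_B[\phi_0]+\frac3{2\sqrt\ell}\int|q|^2|\phi_0|^2\le h_B[\phi_0]+C_\lambda\ell^{3/2}.$$

Thus $\phi=\phi_s/\|\phi_s\|$ satisfies the claim for some $s$. Since $s\in\operatorname{Ran}T$, we can write $s=-T\bar p$. ∎

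### 3.3. Trial state

The reflections in the sides of $B$ generate a group of symmetries of the tiling with fundamental domain $B$. Extend $\mathbf c$, $\bar q$ and $\bar p$ to invariant functions on all sites. This is consistent because each boundary site is fixed by the reflection in its side. If $3\ell$ divides $L$, we obtain a colouring of the torus and a vector with $D\bar q=0$. Every cell receives a reflected copy of $\phi$ and of $f$.

Put $\epsilon:=S^{-2/3}$. Choose $\bar m$ with $|\bar m_x-\bar q_x/\epsilon|\le1$, and set

$$q:=\bar q+\epsilon(m-\bar m)=\bar q+\sum_Bu_B+\xi,\qquad u_B\in\mathcal C_B,\quad \xi\in\mathcal X:=\Big(\bigoplus_B\mathcal C_B\Big)^\perp.$$

Write $q_B:=\bar q|_{\Lambda_B}+u_B$. Then

$$Dq=D\xi=\epsilon Z',\qquad |q_x-\epsilon m_x|\le\epsilon,\qquad |Z_\alpha-Z'_\alpha|\le3.$$

Let $\vartheta(q_B)$ be the Riemann sum for $\int|\phi|^2$ over $q_B+\epsilon(\mathcal C_B\cap\mathbb Z^{\Lambda_B})$. By Poisson summation, $\vartheta\to1$ uniformly together with all derivatives. The function $\phi_S:=\phi/\sqrt\vartheta$ therefore converges to $\phi$ in $C^2$. Every such Riemann sum of $|\phi_S|^2$ equals $1$ exactly.

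Define a smooth function of $q\in\mathbb R^\Lambda$ by

$$\Phi(q):=\exp\Big(-\frac{\sqrt\ell}2|\xi|^2-\mathrm i(\bar p|q)-\mathrm i\sum_B\big(f(q_B)\big|Dq\big)\Big)\prod_B\phi_S(q_B).$$

With $\zeta_x:=c_x^1+\mathrm ic_x^2$, our trial state is

$$\Psi:=J\Phi,\qquad J:=\mathrm{const}\cdot\exp\Big(-\frac1{2S}(Z'|GZ')\Big)\prod_x\zeta_x^{\,\bar m_x-m_x},$$

where the constant normalizes $\Psi$.

### 3.4. Tail estimates

**Lemma 3.4.** *Under $\mathbb P$ the following statements hold.*

*(a) Given $\xi$, the $q_B$ are independent. Their conditional laws converge weakly to $|\phi|^2\mathrm dq$, uniformly in $\xi$.*

*(b) Let $X$ be any of $\ell^{1/4}\xi_x$, $S^{-1/2}Z'_\alpha$, $S^{-1/2}Y_\alpha$. Then $\mathbb Ee^{sX}\le e^{C_0s^2}$ for all $s\in\mathbb R$, with an absolute constant $C_0$. Moreover, $\mathbb E|Z_0'|^2\le S$.*

*(c) $\mathbb E|\xi|^2$ is at most $3\sqrt\ell+o(1)$ times the number of cells.*

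*(d) $\mathbb P(|m_x|>S)\le2e^{-cS^{2/3}}$ for large $S$.*

*Proof.* The spaces $\mathcal C_B$ are rational and have disjoint supports. So $\xi$ ranges over a lattice in $\mathcal X$, and for fixed $\xi$ the $q_B$ range independently over cosets of $\epsilon(\mathcal C_B\cap\mathbb Z^{\Lambda_B})$. Apart from $\prod_B|\phi_S|^2$, the function $|\Psi|^2$ depends only on $\xi$. This proves (a).

By the normalization of $\phi_S$, the law of $\xi$ on its lattice is proportional to $\exp(-\frac12(\xi|\Gamma^{-1}\xi))$, where

$$\Gamma^{-1}:=2\sqrt\ell+2S^{1/3}D^*GD\quad\text{on }\mathcal X.$$

By Poisson summation, the sum of a Gaussian over a shifted lattice is at most its sum over the lattice itself. Completing the square gives the standard bound

$$\mathbb Ee^{(a|\xi)}\le e^{(a|\Gamma a)/2}.$$

In particular, the covariance of $\xi$ is at most $\Gamma$. Now $\Gamma\le1/(2\sqrt\ell)$ and $\epsilon^{-2}D\Gamma D^*\le\frac S2G^{-1}$. Since $G^{-1}\le3$ and $G_0$ is bounded, (b) follows.

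The subspace $\bigoplus_B\mathcal X_B$ has codimension at most $6\ell$ per cell in $\mathcal X$. The map $D$ is injective on each $\mathcal X_B$, and the images for different cells are orthogonal. Hence the quadratic form of $\Gamma^{-1}$ is at least $cS^{1/3}$ on this subspace. By the min-max principle, all but $6\ell$ eigenvalues of $\Gamma$ per cell are $O(S^{-1/3})$. This proves (c).

Finally, $q_B$ is bounded, so $|m_x|>S$ forces $|\xi_x|\ge\frac12S^{1/3}$ for large $S$. Thus (d) follows from (b). ∎

### 3.5. Energy of the trial state

*Proof of Proposition 3.1.* By Lemma 3.4, the last two terms in Lemma 3.2 are $O(\sqrt S\,N)$. It remains to estimate $\mathbf r$ and $\mathbb E|m|^2$.

We expand the three factors produced by $S_x^\pm$.

- The coefficient in (3.1) is $S-\frac12S^{1/3}q_x^2+O(1+q_x^4)$. Here we use $|(1-s)_+^{1/2}-1+s/2|\le s^2$ for $s\ge0$.
- The shift $m_x\mapsto m_x\mp1$ multiplies $J$ by $\zeta_x^{\pm1}\exp\big((\pm(D^*Y)_x-G_0)/S\big)$.
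- The same shift replaces $\Phi$ by $\Phi\mp\epsilon\,\partial_x\Phi$, up to a second-order Taylor remainder.

Multiplying, we obtain

$$S_x^\pm\Psi=\zeta_x^{\pm1}J\Big(S\pm(D^*Y)_x-S^{1/3}\big(\tfrac12q_x^2\pm\partial_x\big)\Big)\Phi+O(1)\tag{3.3}$$

in norm. To justify the error, let $\widetilde\Psi$ be $|\Psi|$ with the factors $|\phi_S|$ of the cells containing $x$ replaced by the indicator of a large fixed ball. Each remainder is bounded pointwise by

$$C\exp\Big(CS^{-1/2}|(D^*Y)_x|+C\sum_{x'}|\xi_{x'}|\Big)\widetilde\Psi,$$

where $x'$ runs over these cells. The norm of this function is $O(1)$ by Lemma 3.4(b).

In vector form, (3.3) reads

$$\mathbf S_x^h\Psi=J\Big(\mathbf c_x\big(S-\tfrac12S^{1/3}q_x^2\big)+\mathrm i\mathbf t_x\big(S^{1/3}\partial_x-(D^*Y)_x\big)\Big)\Phi+O(1).$$

The terms $S\mathbf c_x$ cancel in each triangle, and the terms containing $Y$ cancel in $\mathbf r$. Thus

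$$S^{-1/3}\mathbf r_\alpha=J\big(\mathrm iT\nabla_q\Phi+w(q)\Phi\big)_\alpha+o(1).$$

Let $\Psi_B$ be $\Psi$ with the factor $\phi_S(q_B)$ omitted. By (3.2), on the triangles of $B$ the main term equals $(a_1+a_2+a_3+a_4)\Psi_B$, where

$$\begin{aligned}
a_1&=\mathrm iT\nabla\phi_S+Pw(q_B)\phi_S,& a_2&=\big(Rw(q_B)+T\bar p\big)\phi_S,\\
a_3&=\big(w(q_B+\xi)-w(q_B)-\mathrm i\sqrt\ell\,T\xi\big)\phi_S,& a_4&=\big(T\nabla_{q_B}(f(q_B)|D\xi)\big)\phi_S.
\end{aligned}$$

The Riemann sums in $q_B$ converge uniformly in $\xi$. So the norms of $a_1\Psi_B$ and $a_2\Psi_B$ converge to the corresponding norms for $\phi$. Since $D\xi=\epsilon Z'$, the norm of $a_4\Psi_B$ is $O(S^{-1/6})$. With an absolute constant $C$,

$$|a_3|^2\le C\sum_{x\in\Lambda_B}\big((q_B)_x^2\xi_x^2+\xi_x^4+\ell\,\xi_x^2\big)|\phi_S|^2.$$

By Lemmas 3.3 and 3.4, the average over cells of $\|a_3\Psi_B\|^2+\lambda\,\mathbb E|\xi|_B^2$ is at most $C_\lambda\ell^{3/2}+o(1)$.

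With $\tau:=\ell^{-1/4}$ we have

$$\tfrac12|a_1+a_2+a_3|^2\le(1+\tau)\Big(\tfrac12|a_1|^2+\tau^{-1}\big(|a_2|^2+|a_3|^2\big)\Big),\qquad |q|_B^2\le(1+\tau)\big(|q_B|_B^2+\tau^{-1}|\xi|_B^2\big).$$

Lemma 3.3 now bounds $S^{-2/3}\big(\frac12\|\mathbf r\|^2+\delta\,\mathbb E|m|^2\big)$, per cell, by

$$(1+\tau)\big(\tfrac32\ell^2b_\ell(\lambda)+C_\lambda\ell^{7/4}\big)+o(1).$$

There are $2N/(3\ell^2)$ cells. Insert this in Lemma 3.2, and let $L\to\infty$ and then $S\to\infty$. ∎

## 4. Lower bound in the coherent state representation

This section is devoted to the matching estimate.

**Proposition 4.1.** *Let $S\delta\to\infty$ and $S^{2/3}\delta\to\lambda\in[0,\infty[$. Then, for every $\ell$,*

$$\liminf_{S\to\infty}\mathcal E(S,\delta)\ge b_\ell(\lambda).$$

### 4.1. Coherent states

Let $U$ be the spin-$S$ representation of $SU(2)$ and $\Omega$ its highest weight vector. The map

$$\Psi\mapsto\psi(g):=\sqrt{2S+1}\,(U(g)\Omega|\Psi)$$

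is an isometry into $L^2(SU(2))$. It turns the spin operators into the generators of left translations, which act on all smooth functions.

Let $\mathbf n(g)$ be the image of $\mathbf e_3$ under the rotation $g$. The commutator of a spin operator with a Lipschitz function of $\mathbf n$ is a multiplication operator, bounded independently of $S$.

Since $U(g)\Omega$ is an eigenvector of $\mathbf n(g)\cdot\mathbf S$, we have $\mathbf n\cdot\mathbf S\psi=S\psi$. Together with $|\mathbf S|^2=S(S+1)$, this gives

$$\mathbf S\psi=S\mathbf n\psi+\mathbf S^\perp\psi,\qquad\mathbf n\cdot\mathbf S^\perp\psi=0,\qquad\|\mathbf S^\perp\psi\|^2=S\|\psi\|^2.\tag{4.1}$$

In Euler angles, write

$$\mathbf n=\sqrt{1-z^2}\,\hat{\mathbf c}+z\mathbf e_3,\qquad\hat{\mathbf c}=(\cos\theta,\sin\theta,0),\qquad\hat{\mathbf t}=\mathbf e_3\times\hat{\mathbf c}.$$

The Haar measure is Lebesgue measure in $\theta$, $z$ and the third angle. Rotation about $\hat{\mathbf t}$ changes only the polar angle, so

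$$\hat{\mathbf t}\cdot\mathbf S=\mathrm i\sqrt{1-z^2}\,\partial_z.\tag{4.2}$$

We apply this transformation at every site, to a purification of the normalized projection onto the ground states of $K$. The resulting $\psi$ is smooth and vector-valued, and its expectations are translation invariant. Put $\mathbf l_\alpha:=\sum_{x\in\alpha}\mathbf n_x$. By (2.2), (2.4) and (4.1),

$$\|\mathbf M_\alpha\psi\|+\|y_{\alpha x}\psi\|\le C\sqrt S,\qquad\|\mathbf l_\alpha\psi\|\le CS^{-1/2}.\tag{4.3}$$

### 4.2. Removing the stiff modes

The colouring is now unknown. We therefore complete the square with coefficients that depend on the directions $\mathbf n_x$.

If $\alpha=\{x,x',x''\}$, then

$$\mathbf n_x\cdot\mathbf n_{x'}=\tfrac12|\mathbf l_\alpha-\mathbf n_{x''}|^2-1=-\tfrac12+O(|\mathbf l_\alpha|).$$

Hence there is an absolute constant $C_1$ such that the vectors

$$\mathbf f_{\alpha x}:=\frac{\mathbf e_3\times\mathbf n_x}{1+C_1|\mathbf l_\alpha|}$$

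satisfy $|\sum_{x\in\alpha}\mathbf f_{\alpha x}p_x|^2\le\frac32\sum_{x\in\alpha}|p_x|^2$ whenever $\sum_{x\in\alpha}p_x=0$. Define

$$\mathbf v_\alpha:=\sqrt{1-\delta}\sum_{x\in\alpha}\mathbf f_{\alpha x}\,y_{\alpha x}\psi,\qquad\mathbf r_\alpha:=\mathbf M_\alpha^h\psi+\mathrm i\mathbf v_\alpha.$$

**Lemma 4.2.** *With $\delta':=(1-S^{-1/6})\delta-S^{-1}$,*

$$\inf\operatorname{sp}K\ge\gamma_LSN+\frac12\sum_\alpha\|\mathbf r_\alpha\|^2+\delta'S^2\sum_x\|z_x\psi\|^2-C\sqrt S\,N.$$

*Proof.* By the choice of $\mathbf f_{\alpha x}$ and (2.4),

$$\sum_\alpha\|\mathbf v_\alpha\|^2\le(1-\delta)\sum_\alpha\|Z_\alpha\psi\|^2.$$

Moreover,

$$\|\mathbf M_\alpha^h\psi\|^2+\|\mathbf v_\alpha\|^2=\|\mathbf r_\alpha\|^2+2\operatorname{Im}(\mathbf M_\alpha^h\psi|\mathbf v_\alpha).$$

For symmetric operators $X,y$ and a real function $f$,

$$2\mathrm i\operatorname{Im}(X\psi|fy\psi)=\big(\psi\big|(f[X,y]+[X,f]y-[y,f]X)\psi\big).$$

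We apply this to the components of $\mathbf M_\alpha$ and $\mathbf f_{\alpha x}$, with $y=y_{\alpha x}$. The function $\mathbf f_{\alpha x}$ is Lipschitz and depends only on the three sites of $\alpha$. The coefficients of these sites in $y_{\alpha x}$ are bounded by $1$. So the last two terms are $O(\sqrt S)$ by (4.3).

By Lemma 2.1, the first terms add up to $\mathrm i$ times the expectation of

$$\frac{\gamma_L}{1+C_1|\mathbf l_\alpha|}\Big(\sum_{x\in\alpha}\mathbf n_x^h\cdot\mathbf S_x-\frac13\mathbf l_\alpha^h\cdot\mathbf M_\alpha\Big).$$

Using (4.1), (4.3) and $S\delta=O(\sqrt S)$, we obtain

$$2\operatorname{Im}(\mathbf M_\alpha^h\psi|\mathbf v_\alpha)=\gamma_LS\sum_{x\in\alpha}\big(1-\|z_x\psi\|^2\big)+O(\sqrt S).$$

Finally, (4.1) implies

$$\|S_x^3\psi\|^2\ge S^2\|z_x\psi\|^2-2S^{3/2}\|z_x\psi\|\ge(1-S^{-1/6})S^2\|z_x\psi\|^2-S^{7/6}.$$

Insert these estimates in (2.1), and use $\gamma_L\le1$ and $\delta S^{7/6}=O(\sqrt S)$. ∎

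Since $S\delta\to\infty$, we have $\delta'/\delta\to1$. Compare Lemma 4.2 with Proposition 3.1. By translation invariance,

$$\|\mathbf r_\alpha\|\le CS^{1/3},\qquad\delta S^2\|z_x\psi\|^2\le CS^{2/3},\qquad\text{and so}\qquad\|z_x\psi\|=o(S^{-1/6}).\tag{4.4}$$

### 4.3. Estimate in a cell

**Lemma 4.3.** *For every cell $B$ of fixed side $\ell$,*

$$\frac12\sum_{\alpha\in B}\|\mathbf r_\alpha\|^2+\delta'S^2\big\||z|_B\psi\big\|^2\ge S^{2/3}\big(\tfrac32\ell^2b_\ell(\lambda)-o(1)\big).$$

*Proof.* In this proof $z=(z_x)_{x\in\Lambda_B}$, and constants may depend on $\ell$.

*The good set.* By (4.4), we can choose $\kappa=\kappa(S)\to\infty$ with $\kappa\le S^{1/30}$ and $\|z_x\psi\|\le\kappa^{-3}S^{-1/6}$. Put $\rho:=\kappa^{-2}S^{-1/6}$. Then

$$S^{-1/2}=o(\rho^2),\qquad\rho^{-1}+S\rho^4+\kappa\rho\sqrt S=o(S^{1/3}).\tag{4.5}$$

Let $\mathcal G$ be the set on which, for all $\alpha\in B$,

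$$|(Dz)_\alpha|\le\kappa S^{-1/2},\qquad\Big|\sum_{x\in\alpha}\hat{\mathbf c}_x\Big|\le\rho^2.$$

The two left-hand sides are bounded by $|\mathbf l_\alpha|$ and by $|\mathbf l_\alpha|+\sum_{x\in\alpha}z_x^2$, respectively. By (4.3) and Markov's inequality, the set $\mathcal G\cap\{|z|\le\rho\}$ has $|\psi|^2$-measure $1-o(1)$.

On $\mathcal G$, the azimuths in each triangle differ by $\pm2\pi/3+O(\rho^2)$. Fix one site of $B$, and round every azimuth to the nearest angle that differs from the azimuth of this site by a multiple of $2\pi/3$. This produces a colouring $\mathbf c$ of $B$. Each $\hat{\mathbf c}_x$ is $\mathbf c_x$ rotated by an angle $\eta_x=O(\rho^2)$. Both $\mathbf c$ and $\eta$ depend only on the azimuths. We use this colouring to define $T$, $w$ and $P$.

Let $z'$ be the orthogonal projection of $z$ onto $\mathcal F_B$. On $\mathcal G$ we have $|z-z'|\le C\kappa S^{-1/2}$.

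*Expansion.* We work on $\mathcal G\cap\{|z|\le2\rho\}$. The vector $\mathbf S_x^\perp\psi$ is a combination of $\hat{\mathbf t}_x$ and $\mathbf n_x\times\hat{\mathbf t}_x$. The horizontal part of the latter has length $|z_x|$. So (4.1) and (4.2) give, pointwise,

$$\mathbf S_x^h\psi=S\big(1-\tfrac12z_x^2\big)\mathbf c_x\psi+\mathbf t_x(\mathrm i\partial_{z_x}+S\eta_x)\psi+O\big(S\rho^4|\psi|+\rho|\mathbf S_x^\perp\psi|\big).$$

We also have

$$S|w(z)-w(z')|\le C\kappa\rho\sqrt S,\qquad\mathbf f_{\alpha x}=\mathbf t_x+O(\rho).$$

By (2.4), (4.1), (4.3) and (4.5), it follows that on the triangles of $B$

$$\mathbf r=T(\mathrm i\nabla_z+S\eta)\psi+Sw(z')\psi+\mathrm i\sqrt{1-\delta}\;TD^*GZ\psi+o(S^{1/3}),$$

where the error is measured in $L^2$ over this set.

The restriction to $\Lambda_B$ of a vector in the range of $D^*$ is orthogonal to $\mathcal C_B$. Hence $P$ annihilates the third term. By (2.5),

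$$P\mathbf r=T\Pi(\mathrm i\nabla_z+S\eta)\psi+SPw(z')\psi+o(S^{1/3}).\tag{4.6}$$

*Comparison with the effective Hamiltonian.* Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$. Set

$$\phi:=1_{\mathcal G}\,\chi(|z|/\rho)\,e^{-\mathrm iS(\eta|z)}\psi.$$

Then $\|\phi\|=1-o(1)$. Formula (4.6) contains only derivatives along $\mathcal C_B$. Translating $z$ along $\mathcal C_B$ leaves $\mathcal G$, $\mathbf c$ and $\eta$ unchanged. The derivative of the cutoff is $O(\rho^{-1})=o(S^{1/3})$. Therefore

$$\big\|\mathrm iT\Pi\nabla_z\phi+SPw(z')\phi\big\|\le\Big(\sum_{\alpha\in B}\|\mathbf r_\alpha\|^2\Big)^{1/2}+o(S^{1/3}).\tag{4.7}$$

Moreover,

$$\lambda S^{4/3}\big\||z'|_B\phi\big\|^2\le\delta'S^2\big\||z|_B\psi\big\|^2+o(S^{2/3}).\tag{4.8}$$

This is trivial for $\lambda=0$. For $\lambda>0$ it follows from (4.4), from $\delta'S^{2/3}\to\lambda$, and from $|z-z'|=o(S^{-1/3})$ on $\mathcal G$.

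Now fix all variables except $\Pi z$, and put $q:=S^{1/3}z'$. Then $q$ ranges over an affine space $\bar q+\mathcal C_B$ with $\bar q\in\mathcal F_B$. On this space the colouring is fixed, and each component of $\phi$ is smooth and compactly supported. Apply the definition (2.7) and integrate over the remaining variables. We find

$$\frac12\big\|\mathrm iT\Pi\nabla_z\phi+SPw(z')\phi\big\|^2+\lambda S^{4/3}\big\||z'|_B\phi\big\|^2\ge\tfrac32\ell^2b_\ell(\lambda)\,S^{2/3}\|\phi\|^2.$$

Together with (4.4), (4.7) and (4.8), this proves the lemma. ∎

*Proof of Proposition 4.1.* The torus contains $\frac{2N}{3\ell^2}(1-O(\ell/L))$ cells with no triangle in common. For these cells, $\sum_B|z|_B^2\le\sum_xz_x^2$. Apply Lemma 4.3 to each of them, and drop the other nonnegative terms in Lemma 4.2. Then let $L\to\infty$ and $S\to\infty$. ∎

## 5. Proofs of the main results

*Proof of Theorem 1.1.* For $\lambda>0$ and every $\ell$, Propositions 3.1 and 4.1 give

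$$b(\lambda)\le\liminf_{S\to\infty}\mathcal E\le\limsup_{S\to\infty}\mathcal E\le b_\ell(\lambda)+C_\lambda\ell^{-1/4}\le b(\lambda)+C_\lambda\ell^{-1/4}.$$

Thus $\mathcal E\to b(\lambda)$ and $b_\ell(\lambda)\to b(\lambda)$. Each $b_\ell$ is an infimum of affine functions of $\lambda$, so $b$ is concave on $]0,\infty[$. The bounds on $b$ follow from Lemma 2.2. ∎

*Proof of Theorem 1.2.* Lemma 2.2 and monotonicity give

$$0<b_4(0)\le b(0)\le b(0+)\le b(1)<\infty.$$

If $S^{2/3}\delta\to0$, Proposition 3.1 applies with every $\lambda>0$. Letting $\ell\to\infty$ and then $\lambda\searrow0$ yields the upper bound. The lower bound is Proposition 4.1 with $\lambda=0$. ∎

*Proof of Corollary 1.3.* Use the ground states at $\delta$ as trial states at $\tilde\delta=\tilde\lambda S^{-2/3}$, where $\tilde\lambda>0$. By (2.1) and (2.2),

$$\mathcal E(S,\tilde\delta)\le\mathcal E(S,\delta)+\big(\tilde\lambda-S^{2/3}\delta\big)\big(S^{-4/3}\mu(S)+O(S^{-1/3})\big).$$

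Taking $\tilde\lambda<\lambda$ shows that $S^{-4/3}\mu(S)$ is bounded. By Theorem 1.1, each of its limit points $s$ satisfies

$$b(\tilde\lambda)\le b(\lambda)+(\tilde\lambda-\lambda)s\qquad\text{for all }\tilde\lambda>0.$$

Hence $b'(\lambda+)\le s\le b'(\lambda-)$. Both derivatives are finite and positive, because $b$ is concave on $]0,\infty[$ and tends to infinity. ∎
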